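\documentclass[12pt,oneside,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=25mm,vmargin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathsf E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Cap}{\operatorname{Cap}}

\title[Weighted residual polynomials on a circular arc: a short proof]{A short proof of the asymptotics of weighted residual polynomials on a circular arc}
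\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Christiansen, Eichinger, Rubin, and Zinchenko on the norms of weighted Chebyshev and residual polynomials on a circular arc. The main step is the inequality $|f(z)|+|f(\bar z)|\le 1$ for limits of normalized polynomials, which follows from one application of Poisson's formula. The argument covers all weights in the original theorem and all upper semicontinuous weights of Szeg\H{o} class. It also gives Szeg\H{o}--Widom asymptotics for each of these weights, at every normalization point off the arc.
\end{abstract}

\maketitle

\section{Introduction}

Fix $0<\alpha<\pi$ and set
\[
   \Gamma:=\{e^{it}:|t|\le\alpha\},\qquad \Omega:=\overline{\C}\setminus\Gamma .
\]
We write $\|\cdot\|_\Gamma$ for the supremum norm on $\Gamma$ and $\cP_n$ for the polynomials of degree at most $n$. If $P\in\cP_n$, then $P(\infty)$ stands for the coefficient of $u^n$. A \emph{weight} is a measurable function $w:\Gamma\to[0,\infty)$, which need not be bounded. For $u_0\in\Omega$, consider
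\begin{equation}\label{eq:tn}
   t_n(w,u_0):=\inf\bigl\{\|wP\|_\Gamma : P\in\cP_n,\ P(u_0)=1\bigr\}.
\end{equation}
A minimizer is denoted by $T_n^w(\cdot,u_0)$; for $u_0=\infty$ it is the \emph{weighted Chebyshev polynomial}. The \emph{weighted residual polynomial}
\[
   R_n^w(\cdot,u_0):=T_n^w(\cdot,u_0)/t_n(w,u_0)
\]
solves the dual problem of maximizing $|P(u_0)|$ subject to $\|wP\|_\Gamma\le1$.

The size of $t_n$ is described by potential theory, for which we refer to \cite{ransford}. Let $g$ be the Green's function of $\Omega$ with pole at infinity, let $\omega(u,\cdot)$ be harmonic measure, and let $\Cap(\Gamma)=\sin(\alpha/2)$ be the logarithmic capacity. Put
\[
   C(u_0):=\begin{cases} e^{-g(u_0)}, & u_0\ne\infty,\\ \Cap(\Gamma), & u_0=\infty,\end{cases}
   \qquad
   S(w,u):=\exp\left(\int_\Gamma\log w(x)\,\omega(u,dx)\right).
\]
We say that $w$ is of \emph{Szeg\H{o} class} if $\log w$ is integrable with respect to harmonic measure; the base point is immaterial. Finally, let
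\begin{equation}\label{eq:lambda}
   \lambda(u):=\left(\frac{ue^{i\alpha}-1}{u-e^{i\alpha}}\right)^{1/4},
   \qquad
   k(u):=\frac{2|\lambda(u)|^2}{\bigl(\lambda(u)+\overline{\lambda(u)}\bigr)^2},
\end{equation}
where the principal root is taken, so that $\lambda$ maps $\Omega$ conformally onto the sector $|\arg\lambda|<\pi/4$. In particular, $1/k(\infty)=2\cos^2(\alpha/4)$.

The asymptotics of weighted Chebyshev norms on an interval go back to Bernstein \cite{bernstein}, and Widom \cite{widom} obtained an upper bound for smooth arcs. For the circular arc with $w\equiv1$, the sharp constant was found by Thiran and Detaille \cite{thiran} when $u_0=\infty$, and by Eichinger \cite{eichinger} for every $u_0$. The main theorem of Christiansen, Eichinger, Rubin, and Zinchenko \cite[Theorem 4.1]{CERZ} states that
\begin{equation}\label{eq:main}
   \lim_{n\to\infty}\frac{t_n(w,u_0)}{C(u_0)^n}=\frac{S(w,u_0)}{k(u_0)},\qquad u_0\in\Omega,
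\end{equation}
for all weights of the form
\begin{equation}\label{eq:weights}
   w(u)=w_0(u)\prod_{j=1}^{N}|u-u_j|^{s_j},\qquad u_j\in\Gamma,\quad s_j\in\R,
\end{equation}
where $w_0$ is Riemann integrable and $1/M\le w_0\le M$ for some $M\ge 1$. (The value assigned to $w$ at a singular point plays no role.)

The proof in \cite{CERZ} starts from Yuditskii's solution \cite{yuditskii} of an extremal problem, which is expressed through Green's functions of a domain with an additional slit depending on $n$. An analysis of the shrinking slit gives the asymptotics of $R_n^w(\cdot,0)$ when $1/w$ is the modulus of a polynomial. Further arguments then move the point $u_0$ and enlarge the class of weights in stages.

More recently, Buchecker, Eichinger, Rubin, and Wennman \cite{BERW} treated all analytic Jordan arcs for $w\equiv1$ and $u_0=\infty$, noting that continuous weights can be accommodated. Their lower bound for the norm uses extremal signatures carried by the zeros of specially constructed dual Faber polynomials. Their asymptotics for the polynomials themselves require, in addition, a sampling inequality.

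Our purpose is to prove \eqref{eq:main} without an exact solution for finite $n$ and without locating any extremal points. We map $\Omega$ to the unit disk so that the two sides of a point of $\Gamma$ become $\zeta$ and $\bar\zeta$. The main observation is that if $\|wP_n\|_\Gamma\le1$, then every limit $f$ of the suitably normalized $P_n$ satisfies
\begin{equation}\label{eq:twopoint}
   |f(z)|+|f(\bar z)|\le1,\qquad z\in\D .
\end{equation}
Under this constraint, $|f|$ is at most $k(u_0)$ at the point corresponding to $u_0$, and the maximizer is a quadratic polynomial. Explicit trial polynomials show that this value is attained in the limit. All points $u_0$ are handled at once, and \eqref{eq:twopoint} needs no regularity of $w$. As a result, Theorem \ref{thm:main} also covers every upper semicontinuous weight of Szeg\H{o} class, and it includes Szeg\H{o}--Widom asymptotics, which \cite{CERZ} obtains for reciprocals of polynomials. Unlike \cite{BERW}, we treat only circular arcs and obtain no rate of convergence.

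Several ingredients are borrowed. The trial polynomials are Widom's weighted Faber polynomials \cite[\S11]{widom}, which are explicit for a circular arc. The limiting extremal problem is solved for $u_0=\infty$ in \cite[\S3]{BERW}, where it serves to optimize the upper bound; Lemma \ref{lem:extremal} follows the same reasoning. Absorbing singularities of the weight into the polynomial is a device from \cite{bernstein,CERZ}. Finally, \eqref{eq:twopoint} is modeled on the classical inequality
\[
   |p(z)|+\bigl|z^n\overline{p(1/\bar z)}\bigr|\le(1+|z|^n)\|p\|_\T,\qquad p\in\cP_n,
\]
whose case $z=0$ is due to Visser \cite{visser}. We adapt its usual proof, which compares $c-p$ with its reversed polynomial for a large constant $c$; see \cite{rahman} for this circle of ideas. The new point is that this device, applied asymptotically, gives the sharp lower bound for $t_n$.

\subsection{Outline}
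Section \ref{sec:lemniscate} recalls how \eqref{eq:main} determines the Widom factors of lemniscatic arcs; it is not used later. In Section \ref{sec:limits} we prove \eqref{eq:twopoint} and solve the resulting extremal problem. In Section \ref{sec:weights} we construct the trial polynomials and deduce the main theorem. Beyond elementary potential theory, we use only the theorems of Montel and Weierstrass and the following standard facts \cite{duren}. A bounded analytic function on $\D$ is the Poisson integral of its radial boundary values, and every real function in $L^1(\T)$ is the boundary value of $\log|F|$ for an outer function $F$.

\section{Widom factors of lemniscatic arcs}\label{sec:lemniscate}

For a compact set $\E\subset\C$ of positive capacity, the Widom factor $\cW_n(\E)$ is the least supremum norm on $\E$ of a monic polynomial of degree $n$, divided by $\Cap(\E)^n$. The following application of \eqref{eq:main} and its derivation are from \cite[Theorem 2.1]{CERZ}.

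\begin{theorem}
Let $\E=\{\xi:\xi^m+1\in r\Gamma\}$, where $m\in\N$ and $r>0$. For $0\le l<m$,
\[
   \lim_{n\to\infty}\cW_{nm+l}(\E)
   =2\cos^2(\alpha/4)\left(\frac{|1-r|+\sqrt{1-2r\cos\alpha+r^2}}{2r\sin(\alpha/2)}\right)^{l/m}.
\]
\end{theorem}

\begin{proof}
By averaging over rotations through multiples of $2\pi/m$, it suffices to minimize over the polynomials $\xi^lQ(\xi^m+1)$ with $Q$ monic of degree $n$. The substitution $\xi^m+1=ru$ shows that the minimum is $r^nt_n(w,\infty)$, where $w(u)=|ru-1|^{l/m}$. We have $\Cap(\E)=(r\Cap(\Gamma))^{1/m}$ by \cite[Theorem 5.2.5]{ransford}, and
\[
   S(w,\infty)=\bigl(r\Cap(\Gamma)e^{g(1/r)}\bigr)^{l/m},
\]
with $g=0$ on $\Gamma$. By \eqref{eq:main}, the limit is $2\cos^2(\alpha/4)e^{(l/m)g(1/r)}$. It remains to recall that $2\sin(\alpha/2)e^{g(u)}$ is the larger of the two numbers $|u-1\pm\sqrt{u^2-2u\cos\alpha+1}|$.
\end{proof}

\section{Limits of polynomials bounded on the arc}\label{sec:limits}

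Throughout this section, $u_0\in\Omega$ is fixed and $w$ is any weight of Szeg\H{o} class.

\subsection{Transfer to the unit disk}
Write $\lambda_0:=\lambda(u_0)$. Since $\lambda^2$ maps $\Omega$ onto the right half-plane,
\begin{equation}\label{eq:z}
   z(u):=\frac{\lambda(u)^2-|\lambda_0|^2}{\lambda(u)^2+|\lambda_0|^2}
\end{equation}
maps $\Omega$ conformally onto $\D$. With $\tau:=\tan(\arg\lambda_0)\in(-1,1)$, we have
\begin{equation}\label{eq:z0}
   z_0:=z(u_0)=i\tau,\qquad k(u_0)=\frac{1+\tau^2}{2}.
\end{equation}
The inverse map $u=\psi(z)$ is determined by
\[
   \frac{ue^{i\alpha}-1}{u-e^{i\alpha}}=|\lambda_0|^4\left(\frac{1+z}{1-z}\right)^2,
\]
so $\psi$ is a M\"obius transformation of $z+1/z$. It maps $\T$ onto $\Gamma$, and its poles are simple and lie at $a:=z(\infty)\in\D$ and $1/a$. For a function $h$ of the variable $u$, we write $\tilde h:=h\circ\psi$. Then
\begin{equation}\label{eq:symmetry}
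   \tilde h(\bar\zeta)=\tilde h(\zeta),\qquad \zeta\in\T .
\end{equation}
By conformal invariance, $\omega(\psi(z),\cdot)$ is the image under $\psi$ of the Poisson measure
\[
   d\sigma_z(\zeta):=\frac{1-|z|^2}{|\zeta-z|^2}\,\frac{|d\zeta|}{2\pi}.
\]

Two functions on $\D$ provide the normalization. The first is
\[
   b(z):=e^{i\gamma}\frac{z-a}{1-\bar az},
\]
which satisfies $|b|=e^{-\tilde g}$ in $\D$. We choose $\gamma\in\R$ so that $b(z_0)>0$ if $u_0\ne\infty$, and $(b\psi)(z_0)>0$ if $u_0=\infty$. For $P\in\cP_n$, the rational function $b^n\tilde P$ has no poles in $\overline\D$, and in both cases
\begin{equation}\label{eq:value}
   (b^n\tilde P)(z_0)=C(u_0)^nP(u_0).
\end{equation}
The second is the outer function $F$ with $|F|=1/\tilde w$ a.e.\ on $\T$ and $F(z_0)>0$. Thus
\begin{equation}\label{eq:F}
   \log|F(z)|=-\int_\T\log\tilde w\,d\sigma_z,\qquad F(z_0)=\frac1{S(w,u_0)}.
\end{equation}
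We also use the reflection $h^*(z):=\overline{h(\bar z)}$, which preserves analyticity in $\D$.

\subsection{A two-point inequality}
The next result is the main step.

\begin{proposition}\label{prop:twopoint}
Suppose that $P_n\in\cP_n$ and $\|wP_n\|_\Gamma\le1$, and let $f_n:=b^n\tilde P_n/F$. Then $|f_n|\le1$ in $\D$, and every locally uniform limit $f$ of a subsequence of $\{f_n\}$ satisfies \eqref{eq:twopoint}.
\end{proposition}

\begin{proof}
By subharmonicity and \eqref{eq:F},
\[
   \log|(b^n\tilde P_n)(z)|\le\int_\T\log|\tilde P_n|\,d\sigma_z\le\log|F(z)|,
\]
which is the first claim.

Put $B:=bb^*$ and, on $\T$, $U:=\overline F/F^*$. By \eqref{eq:symmetry}, we have $|U|=1$ a.e.\ and $(\tilde P_n)^*=\overline{\tilde P_n}$ on $\T$. Since $|b|=1$ there, it follows that
\[
   f_n^*=UB^n\,\overline{f_n}\quad\text{a.e.\ on }\T .
\]
Fix $c\in\C$ with $|c|>1$, and let $h_n:=B^n/(c-f_n)$. Then, a.e.\ on $\T$,
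\[
   \frac{f_n^*}{c-f_n}=\bar c\,Uh_n-UB^n\,\frac{\overline{c-f_n}}{c-f_n}.
\]
The left-hand side is the boundary value of a bounded analytic function, and the last term has modulus one. Integration against $\sigma_z$ therefore gives
\begin{equation}\label{eq:poisson}
   \left|\frac{f_n^*(z)}{c-f_n(z)}\right|\le1+|c|\left|\int_\T Uh_n\,d\sigma_z\right|,\qquad z\in\D .
\end{equation}

The functions $h_n$ are analytic, bounded by $1/(|c|-1)$, and tend to zero locally uniformly in $\D$. Hence each of their Fourier coefficients tends to zero. Since trigonometric polynomials are dense in $L^1(\T)$, we get $\int_\T\varphi h_n\,|d\zeta|\to0$ for every $\varphi\in L^1(\T)$. In particular, the integral in \eqref{eq:poisson} tends to zero, and so
\[
   |f(\bar z)|\le|c-f(z)|.
\]
The infimum of the right-hand side over $|c|>1$ is $1-|f(z)|$.
\end{proof}

\subsection{The extremal function}
Define
\begin{equation}\label{eq:rho}
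   \rho(z):=\frac{(1-i\tau z)^2}{2(1+\tau^2)}.
\end{equation}
This polynomial has no zeros in $\overline\D$, and $\rho(z_0)=k(u_0)$ by \eqref{eq:z0}. For $\zeta\in\T$, we have $|1-i\tau\zeta|=|\zeta-\bar z_0|$, so the parallelogram law gives
\begin{equation}\label{eq:rho-boundary}
   |\rho(\zeta)|=\frac{|\zeta-\bar z_0|^2}{|\zeta-z_0|^2+|\zeta-\bar z_0|^2},
   \qquad |\rho(\zeta)|+|\rho(\bar\zeta)|=1 .
\end{equation}

\begin{lemma}\label{lem:extremal}
If $f$ is analytic in $\D$ and satisfies \eqref{eq:twopoint}, then $|f(z_0)|\le k(u_0)$. If, moreover, $f(z_0)=k(u_0)$, then $f=\rho$.
\end{lemma}

\begin{proof}
The measure $\nu:=\sigma_{z_0}+\sigma_{\bar z_0}$ has mass $2$ and is invariant under conjugation. By \eqref{eq:rho-boundary}, $d\sigma_{z_0}=|\rho|\,d\nu$. As \eqref{eq:twopoint} passes to radial limits,
\[
   \frac{|f(z_0)|}{k(u_0)}=\left|\int_\T\frac f\rho\,d\sigma_{z_0}\right|
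   \le\int_\T|f|\,d\nu
   =\frac12\int_\T\bigl(|f(\zeta)|+|f(\bar\zeta)|\bigr)\,d\nu(\zeta)\le1 .
\]
If $f(z_0)=k(u_0)$, equality holds throughout, which forces $f/\rho\ge0$ a.e.\ on $\T$. A bounded analytic function with real boundary values is constant, so $f=\rho$.
\end{proof}

\section{Admissible weight functions}\label{sec:weights}

Some regularity of the weight is needed only to show that the bound in Lemma \ref{lem:extremal} is attained.

\begin{definition}\label{def:admissible}
A weight $w$ of Szeg\H{o} class is \emph{admissible} if there are a nonzero polynomial $q$, all of whose zeros lie on $\Gamma$, and an upper semicontinuous function $v:\Gamma\to[0,\infty)$ such that $|q|w\le v$ on $\Gamma$, with equality almost everywhere.
\end{definition}

Upper semicontinuous weights of Szeg\H{o} class are admissible, with $q=1$ and $v=w$. So are the weights \eqref{eq:weights}. They are of Szeg\H{o} class because $\log|\psi-u_j|\in L^1(\T)$, the function $\psi$ being rational. If $q(u)=\prod_j(u-u_j)^{m_j}$ with integers $m_j>|s_j|$, then $|q|w$ is bounded and, by Lebesgue's criterion for Riemann integrability, continuous almost everywhere. We may therefore take $v$ to be its upper semicontinuous envelope.

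For an admissible weight, $\|wP\|_\Gamma$ is a norm on the subspace of $\cP_n$ where it is finite, and this subspace contains the multiples of $q$. Thus, for $n\ge\deg q$, the infimum in \eqref{eq:tn} is positive and attained. In what follows, any choice of minimizer is allowed.

\subsection{Trial polynomials}

\begin{proposition}\label{prop:trial}
If $w$ is admissible and $u_0\in\Omega$, then
\[
   \liminf_{n\to\infty}\frac{C(u_0)^n}{t_n(w,u_0)}\ge\frac{k(u_0)}{S(w,u_0)}.
\]
\end{proposition}

\begin{proof}
Let $q$ and $v$ be as in Definition \ref{def:admissible}, and fix $0<\epsilon<1$. The integrable function $\log\tilde v$ is a decreasing limit of continuous functions on $\T$. By monotone convergence and trigonometric approximation, there is a polynomial $H$ with
\[
   \Re H\ge\log\tilde v\ \text{ on }\T,\qquad
   \Re H(z_0)=\int_\T\Re H\,d\sigma_{z_0}\le\log S(v,u_0)+\epsilon .
\]
The function $(\rho e^{-H})\circ b^{-1}$ is analytic and zero-free in a neighborhood of $\overline\D$. Hence one of its Taylor polynomials $G(x)=\sum_{j=0}^dc_jx^j$ satisfies
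\begin{equation}\label{eq:G}
   |G\circ b-\rho e^{-H}|\le\epsilon\,|\rho e^{-H}|\quad\text{on }\overline\D .
\end{equation}
For $n\ge d$, define $P_n$ by
\begin{equation}\label{eq:trial}
   \tilde P_n(z)=\frac{G(b(z))}{b(z)^n}+\frac{G(b(1/z))}{b(1/z)^n}.
\end{equation}
The right-hand side is rational and invariant under $z\mapsto1/z$, so it is indeed a rational function of $\psi(z)$. Its poles have order at most $n$ and lie at $a$ and $1/a$, the simple poles of $\psi$. Therefore $P_n\in\cP_n$.

By \eqref{eq:G}, we have $\tilde v\,|G\circ b|\le(1+\epsilon)|\rho|$ on $\T$. Together with \eqref{eq:symmetry} and \eqref{eq:rho-boundary}, this gives
\[
   \tilde v(\zeta)|\tilde P_n(\zeta)|\le(1+\epsilon)\bigl(|\rho(\zeta)|+|\rho(\bar\zeta)|\bigr)=1+\epsilon,\qquad\zeta\in\T .
\]
Inside $\D$, the identity $1/b(1/z)=b^*(z)$ shows that
\[
   b^n\tilde P_n=G\circ b+b^n\sum_{j=0}^dc_j(b^*)^{n-j}\longrightarrow G\circ b .
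\]
Evaluating at $z_0$ and using \eqref{eq:value} and \eqref{eq:G}, we obtain
\[
   \lim_{n\to\infty}C(u_0)^n|P_n(u_0)|\ge(1-\epsilon)e^{-\epsilon}\frac{k(u_0)}{S(v,u_0)}.
\]

Now let $\ell=\deg q$ and use $qP_{n-\ell}\in\cP_n$ as a competitor for the weight $w$. It satisfies $\|wqP_{n-\ell}\|_\Gamma\le1+\epsilon$. The rational function $b^\ell\tilde q$ has no poles in $\overline\D$ and no zeros in $\D$. Hence $\log|b^\ell\tilde q|$ is the Poisson integral of its boundary values, and
\[
   C(u_0)^\ell|q(u_0)|=S(|q|,u_0)=\frac{S(v,u_0)}{S(w,u_0)}.
\]
Consequently,
\[
   \liminf_{n\to\infty}\frac{C(u_0)^n}{t_n(w,u_0)}
   \ge\lim_{n\to\infty}\frac{C(u_0)^n|q(u_0)P_{n-\ell}(u_0)|}{1+\epsilon}
   \ge\frac{(1-\epsilon)e^{-\epsilon}}{1+\epsilon}\,\frac{k(u_0)}{S(w,u_0)}.
\]
Let $\epsilon\to0$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $w$ be an admissible weight, for instance one of the form \eqref{eq:weights}, and let $u_0\in\Omega$. Then
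\[
   \lim_{n\to\infty}\frac{\|wT_n^w(\cdot,u_0)\|_\Gamma}{C(u_0)^n}
   =\frac1{k(u_0)}\exp\left(\int_\Gamma\log w(x)\,\omega(u_0,dx)\right).
\]
In particular, with $\mu_\Gamma=\omega(\infty,\cdot)$ denoting the equilibrium measure,
\[
   \lim_{n\to\infty}\frac{\|wT_n^w(\cdot,\infty)\|_\Gamma}{\Cap(\Gamma)^n}
   =2\cos^2(\alpha/4)\exp\left(\int_\Gamma\log w\,d\mu_\Gamma\right).
\]
Moreover, uniformly for $u$ in compact subsets of $\Omega$,
\begin{equation}\label{eq:SW}
   \lim_{n\to\infty}b(z(u))^nR_n^w(u,u_0)=\rho(z(u))\,F(z(u)).
\end{equation}
\end{theorem}

\begin{proof}
Let $f_n$ be as in Proposition \ref{prop:twopoint} with $P_n=R_n^w(\cdot,u_0)$. By \eqref{eq:value} and \eqref{eq:F},
\[
   f_n(z_0)=\frac{C(u_0)^nS(w,u_0)}{t_n(w,u_0)}>0 .
\]
Since $|f_n|\le1$, Montel's theorem applies. Any subsequential limit $f$ satisfies \eqref{eq:twopoint} by Proposition \ref{prop:twopoint}, and $f(z_0)\ge k(u_0)$ by Proposition \ref{prop:trial}. Lemma \ref{lem:extremal} then gives $f=\rho$. Hence $f_n\to\rho$ locally uniformly in $\D$, which is \eqref{eq:SW}. The norm asymptotics are the statement $f_n(z_0)\to\rho(z_0)=k(u_0)$.
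\end{proof}

\begin{remark}
Substituting \eqref{eq:z} into \eqref{eq:rho} gives
\[
   \rho(z(u))=\frac{\overline{\lambda_0}}{2\lambda_0}
   \left(\frac{\lambda(u)^2+\lambda_0^2}{\lambda(u)^2+|\lambda_0|^2}\right)^{2}.
\]
When $1/w$ is the modulus of a polynomial and $u_0\in\D$, formula \eqref{eq:SW} recovers \cite[Theorem 3.9]{CERZ}. In the variable $z$, the two factors that multiply the outer function there are
\[
   \frac{(z+i\tau)(1-i\tau z)}{2(1+\tau^2)z}\quad\text{and}\quad\frac{z(1-i\tau z)}{z+i\tau},
\]
and their product is $\rho(z)$.
\end{remark}

\begin{remark}
If $w$ is upper semicontinuous but not of Szeg\H{o} class, then $t_n(w,u_0)\le t_n(w+\delta,u_0)$, and $S(w+\delta,u_0)\to0$ as $\delta\downarrow0$. So \eqref{eq:main} holds with both sides equal to zero, and is thus valid for every upper semicontinuous weight. This is the case of circular arcs in a conjecture of Buchecker, Eichinger, and Zinchenko \cite[Conjecture 1.7]{BEZ}, where $k(u_0)$ is expressed through a reproducing kernel.
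\end{remark}

\end{document}
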